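# Weighted $k$-Set Packing with Few Occurrences: Local Search on Squared Deficits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best published approximation factor for 3-set packing is $4/3+\varepsilon$ with unit weights and $3/2+\varepsilon$ with arbitrary weights. We obtain $4/3+\varepsilon$ with arbitrary weights when every element lies in at most three sets. For weighted 3-dimensional matching, it is enough that this holds on one of the three sides.

More generally, we give a $\bigl(\frac{k(\Delta+2)}{2(\Delta+k)}+\varepsilon\bigr)$-approximation for maximum weight independent set in $(k+1)$-claw free graphs of maximum degree $\Delta$. In arbitrary graphs of maximum degree $\Delta\ge3$ this gives $\frac{\Delta+2}{4}+\varepsilon$. For cubic graphs, the factor drops from Hochbaum's $3/2$ to $5/4+\varepsilon$.

Our algorithm rounds a fractional solution into a list of independent sets. It uses Berman's squared-weight local search, but replaces the weight of each vertex by the number of copies of it that the list still lacks. If the search stalls too early, the list yields a cutting plane. With no bound on occurrences, we only recover the known factor $k/2+\varepsilon$.

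## 1 Introduction

An instance of weighted $k$-set packing is a family of weighted sets of size at most $k$, and the task is to select pairwise disjoint sets of largest total weight. In $k$-dimensional matching, the universe has $k$ sides and each set takes one element from every side. The case $k=2$ is solvable in polynomial time. The case $k=3$ is APX-hard even when no element occurs more than three times [17], and it is NP-hard to approximate within $95/94$ when every element occurs twice [8].

The *conflict graph* of an instance has a vertex for each set and an edge for each intersecting pair. No vertex has $k+1$ pairwise non-adjacent neighbors, that is, the graph is *$(k+1)$-claw free*. Most algorithms for the problem find independent sets in any such graph, and we use this language throughout.

With unit weights, Cygan [9] and Fürer and Yu [10] approximate $k$-set packing within $\frac{k+1}{3}+\varepsilon$. Progress with general weights has been slower. Local search on the given weights achieves only $k-1+\varepsilon$ [2]. Berman [3] reached $\frac{k+1}{2}+\varepsilon$ by squaring the weights, and this stood until the work of Neuwohner [19]. For $k=3$, Thiery and Ward [25] obtained $1.786$. Thiery [24] then approached $\sqrt3$ for $k=3$ and $k/2$ for $k\ge4$. Tong and Xu [26] gave $1.6908$ for $k=3$, and Wang, Yu and Yu [27] recently gave $3/2+\varepsilon$.

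For large $k$, Hajiaghayi and Mittal [12] have shown that the optimal factor is $(\frac14+o(1))k$, with or without weights. For small $k$, it remains open whether weights can be handled at the unit-weight factor.

The value $k/2$ is a barrier. Neuwohner [20] proved that local search on a fixed power of the weights cannot pass it, even with exchanges of logarithmic size. Bounding the occurrences does not help such algorithms. A local optimum $A$ remains locally optimal when we discard everything except $A$ and an optimal solution, and then each element occurs at most twice.

### Our Results

We pass this barrier by an explicit margin whenever occurrences are bounded.

**Theorem 1.1 (Summary).** *Fix $k\ge3$ and $\varepsilon>0$. There are deterministic polynomial-time algorithms with the following approximation factors.*

*(a) $\frac{k(\Delta+2)}{2(\Delta+k)}+\varepsilon$ for maximum weight independent set in $(k+1)$-claw free graphs of maximum degree at most $\Delta$.*

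*(b) $\frac k2-\frac{k-2}{2D}+\varepsilon$ for weighted $k$-set packing when every element lies in at most $D$ sets. If $D\ge k-1$, it suffices to bound the occurrences of the elements in some set $U$ that meets every input set exactly once, such as one side of a $k$-dimensional matching instance.*

*(c) $\frac{\Delta+2}{4}+\varepsilon$ for maximum weight independent set, and $2-\frac{4}{\Delta+2}+\varepsilon$ for minimum weight vertex cover, in graphs of maximum degree at most $\Delta$, for every fixed $\Delta\ge3$.*

In (a) and (b), the parameters $\Delta$ and $D$ need not be constant. Table 1 compares several cases with the best published bounds that we know.

| Weighted problem | Previous | This paper |
|---|---|---|
| 3-set packing, at most 3 occurrences | $3/2$ [27] | $4/3$ |
| 3-dimensional matching, at most 3 occurrences on one side | $3/2$ [27] | $4/3$ |
| 3-dimensional matching, at most 2 occurrences on one side | $3/2$ [27] | $5/4$ |
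| Independent set, $\Delta=3$ | $3/2$ [16] | $5/4$ |
| Independent set, $\Delta=4$ | $2$ [16] | $3/2$ |
| Independent set, $\Delta=5$ | $2$ [14] | $7/4$ |
| Independent set, $\Delta=6$ | $8/3$ [14] | $2$ |
| Vertex cover, $\Delta=3$ | $4/3$ [16] | $6/5$ |

*Table 1: Approximation factors, omitting additive $\varepsilon$ terms.*

We do not reach $4/3$ for unrestricted weighted 3-set packing. As $\Delta$ or $D$ grows, our guarantee tends to $k/2$.

Our algorithm starts from a fractional solution $x$. It tries to build $M$ independent sets in which each vertex $v$ appears about $tMx_v$ times, where $t$ is the reciprocal of the target factor. The *deficit* of $v$ is the number of appearances that it still lacks. We improve the $M$ sets by local search on squared deficits, and the input weights play no part in this search.

This has two effects. First, the quotas limit how often a vertex is blocked. On average over the list, $v$ has at most $t\sum_u x_u$ neighbors in a set, where $u$ ranges over the neighbors of $v$. Second, a vertex with large $x_v$ has neighbors of small total fractional value. Bounded degree forces the values $x_v$ to be large in an averaged sense, and this is the source of our improvement.

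The difficulty is that the deficits may concentrate on vertices with small $x_v$. To handle this, Section 3 derives from local optimality an inequality that gains whenever adjacent vertices have different deficits. In Section 4 we average it over the list. The interactions between neighbors then add up to a single quadratic form, and the approximation factor becomes an affine function of a bound on this form. Section 5 bounds the form in each case of Theorem 1.1.

### Further related work

For weighted independent set in graphs of maximum degree $\Delta$, Hochbaum [16] gave the factor $\Delta/2$. Halldórsson and Lau [14] gave $\lceil(\Delta+1)/3\rceil$ and $(\Delta+2)/3$. With unit weights, Berman and Fujito [4] obtained about $(\Delta+3)/5$, and $6/5+\varepsilon$ for $\Delta=3$. Semidefinite programming gives factors that are $o(\Delta)$ [13, 15], so Theorem 1.1(c) is of interest for small $\Delta$. Improvements over $k/2$ for large $k$, prior to [12], appear in [21, 22, 23].

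We use several earlier ideas. The recursion on trees in Section 3.1, its projection to the graph, and the averaging over depths follow Wang, Yu and Yu [27]; see also the layered analysis in [24]. Decomposing a scaled fractional solution by means of an approximation algorithm goes back to Carr and Vempala [6]. Alternating between rounding and cutting planes goes back to Carr, Fleischer, Leung and Phillips [5]. Hajiaghayi and Mittal [12] apply it to set packing, with a potential that contains a quadratic form related to ours. The benefit of large fractional values is familiar from roundings of the standard relaxation [1, 7]. What is new here is the search on squared deficits, the inequality of Lemma 3.1, and their combination.

## 2 Preliminaries

Fix $k\ge3$. Let $G=(V,E)$ be a $(k+1)$-claw free graph on $n$ vertices. By scaling, we may assume that its weights $w_v$ are non-negative integers. Let $\mathrm{OPT}$ be the maximum weight of an independent set.

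We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. For $X,A\subseteq V$, let $N(X,A)=A\cap\bigcup_{v\in X}N[v]$, and write $N(v,A)$ when $X=\{v\}$. If $A$ is independent, then $|N(v,A)|\le k$ for every $v$, and $N(v,A)=\{v\}$ for $v\in A$. For a vector $y$, let $y(X)=\sum_{v\in X}y_v$ and $y^2(X)=\sum_{v\in X}y_v^2$. We write $z_+=\max\{z,0\}$.

Given $y\in\mathbb R_{\ge0}^V$, an independent set $A$ is *$s$-locally optimal for $y$* if $y^2(X)\le y^2(N(X,A))$ for every independent $X\subseteq V\setminus A$ with $|X|\le s$.

We use the constant and the function
$$\rho=1-\frac2k,\qquad \psi(\alpha,\beta)=\alpha^2-(\alpha-\beta)_+^2\quad(\alpha,\beta\ge0).$$
Since $k\ge3$, we have $1/k\le\rho<1$. The function $\psi$ equals $2\alpha\beta-\beta^2$ for $\beta\le\alpha$ and equals $\alpha^2$ for $\beta\ge\alpha$. It is non-negative, non-decreasing in $\beta$, and homogeneous of degree two. It also satisfies
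$$\psi(\alpha,\beta)+\psi(\beta,\alpha)=2\alpha\beta,\qquad \psi(\alpha,\beta+1)\le\psi(\alpha,\beta)+2\alpha. \tag{1}$$

**Definition 2.1 ($\Lambda$-relaxation).** Let $\Lambda\in[1,k]$ be rational. A *$\Lambda$-relaxation* of $G$ is a polytope $K\subseteq[0,1]^V$, given by an explicit list of inequalities, with two properties. It contains the indicator vector of every independent set. Moreover, every $x\in K$ satisfies $x(N[v])\le k$ for all $v$, and
$$\sum_{v\in V}\sum_{u\in N[v]}x_ux_v\,q_uq_v\;\le\;\Lambda\sum_{v\in V}x_vq_v^2\qquad\text{for all }q\in\mathbb R_{\ge0}^V. \tag{2}$$

Given a $\Lambda$-relaxation, our target factor is
$$R=\frac{1+\rho\Lambda}{1+\rho}=\frac{k+(k-2)\Lambda}{2(k-1)}\in[1,k/2].$$
For $k=3$ this is $(3+\Lambda)/4$. Fix a rational $\varepsilon\in(0,1)$ and set
$$t=\frac{1-\varepsilon}{R},\qquad T=\lceil2/\varepsilon\rceil,\qquad s=k^{2T},\qquad M=\lceil23kn^2/\varepsilon^3\rceil .$$

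> **Algorithm 1: Local Search on Squared Deficits** (input: $x\in K$)
>
> 1. Set $A_1,\dots,A_M\leftarrow\emptyset$. Throughout, let $m_v$ be the number of sets $A_i$ that contain $v$, and let $q_v=\lfloor tMx_v\rfloor-m_v$.
> 2. While there are an index $i$ and an independent set $X\subseteq V\setminus A_i$ with $|X|\le s$, with $q_v\ge1$ for all $v\in X$, and with
> $$\sum_{v\in X}q_v^2>\sum_{u\in N(X,A_i)}(q_u+1)^2,$$
> replace $A_i$ by $(A_i\setminus N(X,A_i))\cup X$.
> 3. Return $A_1,\dots,A_M$.

The sets $A_i$ stay independent, and the deficits $q_v$ stay in $\{0,\dots,M\}$. Consider the potential $\sum_v\sum_{j=1}^{q_v}j^2$. Inserting $v$ lowers it by $q_v^2$, and removing $u$ raises it by $(q_u+1)^2$. Each exchange therefore lowers it by at least one, so there are at most $nM^3$ exchanges. Each one is found by enumerating the $n^{O(s)}$ candidates $X$ for every $i$.

## 3 A Linear Inequality from Local Optimality

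This section concerns a single locally optimal set. We prove the following.

**Lemma 3.1.** *Let $y\in\mathbb R_{\ge0}^V$, and let $A$ be $k^{2T}$-locally optimal for $y$. Then every independent set $O$ satisfies*
$$\sum_{o\in O}\Bigl[(1+\rho)y_o^2-\rho\sum_{a\in N(o,A)}\psi(y_o,y_a)\Bigr]\le\Bigl(1+\frac1T\Bigr)y^2(A).$$

For intuition, take $y\equiv1$. A vertex $o$ contributes $1$ if $|N(o,A)|=1$, and loses $\rho$ for each further neighbor in $A$. With two neighbors it contributes $2/k$. For general $y$, a neighbor lighter than $o$ causes a smaller loss. The bracket does not depend on the rest of $O$, so the inequality is linear in the indicator vector of $O$.

Fix $A$, $O$ and $y$, and put $c_v=y_v^2$. Let $H$ be the bipartite subgraph of $G$ induced by $A'=A\setminus O$ and $O'=O\setminus A$. Its maximum degree is at most $k$. For $X\subseteq O'$ we have $N(X,A)=N_H(X)$, because no vertex of $A\cap O$ is adjacent to a vertex of $O$.

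### 3.1 Bounding the gain of trees

For each edge $oa$ of $H$, with $o\in O'$ and $a\in A'$, let $g_0(o,a)=0$ and
$$g_{i+1}(o,a)=\Bigl(c_o-\sum_{b\in N_H(o)\setminus\{a\}}\Bigl(c_b-\sum_{o'\in N_H(b)\setminus\{o\}}g_i(o',b)\Bigr)\Bigr)_+ .$$
Informally, this is what we can gain from a tree of $i+1$ layers that starts by inserting $o$, once the removal of $a$ has been paid for. By induction, $g_{i+1}\ge g_i$. Define the *residual*
$$r_i(a)=c_a-\sum_{o\in N_H(a)}g_i(o,a).$$

**Lemma 3.2.** *For all $a\in A'$ and $0\le i\le T$, we have $0\le r_i(a)\le c_a$.*

*Proof.* The upper bound is immediate. For the lower bound, we build rooted trees whose nodes are labeled by vertices of $H$. The *gain* of such a tree is the sum of $c$ over its nodes with labels in $O'$, minus the sum of $c$ over its nodes with labels in $A'$.

If $g_i(o,a)=0$, let $\mathcal B_i(o,a)$ be empty. Otherwise $\mathcal B_i(o,a)$ has a root labeled $o$, with one child labeled $b$ for each $b\in N_H(o)\setminus\{a\}$. Below that child we attach $\mathcal B_{i-1}(o',b)$ for each $o'\in N_H(b)\setminus\{o\}$. By induction, $\mathcal B_i(o,a)$ has gain $g_i(o,a)$.

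Now attach the trees $\mathcal B_i(o,a)$, for $o\in N_H(a)$, below a root labeled $a$. The resulting tree has gain $-r_i(a)$. It has at most $k\sum_{j<T}(k-1)^{2j}\le k^{2T}$ nodes with labels in $O'$.

Let $n_v$ count its nodes labeled $v$, and consider an edge $ob$ of $H$ with $o\in O'$. Every node labeled $o$ has a neighbor labeled $b$, and every node labeled $b$ has at most one neighbor labeled $o$. Hence $n_o\le n_b$.

The set $X_j=\{o\in O':n_o\ge j\}$ therefore satisfies $N_H(X_j)\subseteq\{b\in A':n_b\ge j\}$. It is independent and has size at most $k^{2T}$. Local optimality gives
$$\sum_{o\in O'}n_oc_o=\sum_{j\ge1}c(X_j)\le\sum_{j\ge1}c(N_H(X_j))\le\sum_{b\in A'}n_bc_b .$$
So the gain $-r_i(a)$ is at most zero. ∎

### 3.2 Bounding the contribution of one vertex

The next lemma is the numerical core of the analysis. It describes a vertex $o$ with $y_o=1$ and with $d$ neighbors in $A$.

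**Lemma 3.3.** *Let $y_1,\dots,y_d\ge0$ satisfy $\sum_jy_j^2\ge1$. Let $r_1\ge\dots\ge r_d\ge0$ satisfy $r_j\le y_j^2$ for all $j$, and put $\sigma=r_2+\dots+r_d$. Then*
$$(1-\sigma)_++\frac1k\sum_{j=1}^dr_j\;\ge\;1+\rho-\rho\sum_{j=1}^d\psi(1,y_j).$$

*Proof.* If $d=1$, then $y_1\ge1$. The right side equals $1$ and the left side is at least $1$.

Let $d\ge2$. Lower $r_1$ to $r_2$, and if $\sigma>1$, divide all the $r_j$ by $\sigma$. These changes preserve the hypotheses and do not increase the left side. We may thus assume that $\mu:=r_1=r_2\le\sigma\le1$. Put $\tau=2\sigma-\mu$, so that $\sigma\le\tau\le2$. Since $1/k\le\rho$, the left side is
$$1-\sigma+\frac{\sigma+\mu}{k}=1-\rho\sigma-\frac{\sigma-\mu}{k}\ge1-\rho\tau .$$
It remains to prove that $\sum_j\psi(1,y_j)\ge1+\tau$.

Lowering the $y_j$ does not increase this sum. First replace each $y_j$ by $\min\{y_j,1\}$, which preserves the hypotheses. Then lower the $y_j$ further, keeping $y_j^2\ge r_j$, until
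$$C:=\sum_jy_j^2=\max\{1,\sigma+\mu\}.$$
With $Y=\sum_jy_j$, we now have $\sum_j\psi(1,y_j)=2Y-C$. For $i<j$ we have $y_iy_j\ge\sqrt{r_ir_j}\ge r_j$, and so
$$Y^2\ge C+2\sum_j(j-1)r_j\ge C+2\bigl(\mu+2(\sigma-\mu)\bigr)=C+2\tau .$$
It therefore suffices to show $4(C+2\tau)\ge(C+1+\tau)^2$, which rearranges to
$$\tau(6-2C-\tau)\ge(C-1)^2 .$$
If $C=1$, this holds because $0\le\tau\le2$. Otherwise $C=\sigma+\mu\in(1,2]$. Then $6-2C-\tau=6-4\sigma-\mu\ge1$, and $\tau\ge\sigma\ge C-1\ge(C-1)^2$. ∎

### 3.3 Combining the bounds

*Proof of Lemma 3.1.* Let $\lambda(o)$ denote the bracket in the statement. For $o\in A\cap O$ we have $\lambda(o)=c_o$. It therefore suffices to prove $\sum_{o\in O'}\lambda(o)\le(1+1/T)\,c(A')$.

We claim that for all $o\in O'$ and $0\le i<T$,
$$\lambda(o)\le\sum_{b\in N_H(o)}\Bigl(g_{i+1}(o,b)+\frac{r_i(b)}{k}\Bigr). \tag{3}$$
If $y_o=0$, then $\lambda(o)=0$, and (3) follows from Lemma 3.2.

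Otherwise, local optimality for $X=\{o\}$ gives $c(N_H(o))\ge c_o>0$. Let $a\in N_H(o)$ have the largest residual $r_i(a)$, and let $\sigma$ be the sum of the residuals of the other neighbors of $o$. The recursion and the monotonicity of $g$ give
$$g_{i+1}(o,a)\ge c_o-\sum_{b\in N_H(o)\setminus\{a\}}\bigl(r_i(b)+g_i(o,b)\bigr)\ge c_o-\sigma-\sum_{b\in N_H(o)\setminus\{a\}}g_{i+1}(o,b).$$
Hence $\sum_{b\in N_H(o)}g_{i+1}(o,b)\ge(c_o-\sigma)_+$. By Lemma 3.2, we may apply Lemma 3.3 to the values $y_b/y_o$ and $r_i(b)/c_o$. Multiplying the result by $c_o$ proves (3).

Now sum (3) over $O'$. Each $b\in A'$ has at most $k$ neighbors in $H$ and satisfies $r_i(b)\ge0$, so
$$\sum_{o\in O'}\lambda(o)\le\sum_{b\in A'}\bigl(c_b-r_{i+1}(b)+r_i(b)\bigr).$$
Average this over $i=0,\dots,T-1$. The residuals telescope, and $r_0(b)-r_T(b)\le c_b$. This gives the required bound. ∎

## 4 Rounding a Fractional Solution

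Run Algorithm 1 on a point $x$ of a $\Lambda$-relaxation $K$. Let $q$ be the final vector of deficits, and let $p_v=m_v/M$, so that $p\le tx$. Define
$$\ell_v=(1+\rho)q_v^2-\rho\sum_{u\in N[v]}p_u\,\psi(q_v,q_u+1),\qquad B=\Bigl(1+\frac1T\Bigr)\sum_{v}p_v(q_v+1)^2 .$$
We measure the remaining deficit by $S=\sum_vx_vq_v^2$, and compare it with the threshold $Z=(8k/\varepsilon)^2n$. We show that $\ell$ and $B$ always define a valid inequality, that $x$ violates it if $S>Z$, and that the rounding has succeeded if $S\le Z$.

**Lemma 4.1.** *Every independent set $O$ satisfies $\sum_{o\in O}\ell_o\le B$.*

*Proof.* Fix $i$. Let $y_v=q_v+1$ for $v\in A_i$, and $y_v=q_v$ otherwise. Then $A_i$ is $s$-locally optimal for $y$. Indeed, a violating set $X$ would remain violating after we drop its vertices with $q_v=0$, and the algorithm would not have stopped.

Apply Lemma 3.1 to $A_i$ and $y$. For $o\notin A_i$, the bracket equals
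$$(1+\rho)q_o^2-\rho\sum_{a\in N(o,A_i)}\psi(q_o,q_a+1).$$
For $o\in A_i$, this expression equals $q_o^2$, which is less than the bracket $(q_o+1)^2$. The sum of these expressions over $O$ is therefore at most $(1+1/T)\sum_{a\in A_i}(q_a+1)^2$. Averaging over $i$ proves the lemma. ∎

**Lemma 4.2.** *If $S>Z$, then $\sum_vx_v\ell_v>B$.*

*Proof.* Let $L=\sum_vx_vq_v$. By Cauchy–Schwarz, $L\le\sqrt{nS}$. Using $p\le tx$, $\psi\ge0$ and the second part of (1), we obtain
$$\sum_vx_v\ell_v\ge(1+\rho)S-\rho t\sum_v\sum_{u\in N[v]}x_ux_v\bigl(\psi(q_v,q_u)+2q_v\bigr).$$
The relation $u\in N[v]$ is symmetric. So the first part of (1), followed by (2), gives
$$\sum_v\sum_{u\in N[v]}x_ux_v\,\psi(q_v,q_u)=\sum_v\sum_{u\in N[v]}x_ux_v\,q_uq_v\le\Lambda S .$$
Since $x(N[v])\le k$ and $\rho t\le1$, it follows that
$$\sum_vx_v\ell_v\ge(1+\rho-\rho t\Lambda)S-2kL .$$
On the other side,
$$B\le\Bigl(1+\frac1T\Bigr)t\,(S+2L+n)\le\Bigl(t+\frac\varepsilon2\Bigr)S+4L+2n .$$
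Our choice of $t$ gives $1+\rho-t(1+\rho\Lambda)=(1+\rho)\varepsilon\ge\varepsilon$. Put $\xi=\sqrt{S/n}$, so that $\xi>8k/\varepsilon>1$. Then
$$\frac1n\Bigl(\sum_vx_v\ell_v-B\Bigr)\ge\frac\varepsilon2\xi^2-(2k+4)\xi-2>4k\xi-(2k+6)\xi\ge0 .\qquad∎$$

**Lemma 4.3.** *If $S\le Z$, then $p_v\ge tx_v-\varepsilon/n$ for every $v$. In particular, some $A_i$ has weight at least $t\sum_vw_vx_v-\varepsilon\,\mathrm{OPT}$.*

*Proof.* Since $q_v\le Mx_v$, we have $q_v^3\le Mx_vq_v^2\le MZ$. Our choice of $M$ gives $M^2\ge Z(2n/\varepsilon)^3$, and hence $q_v\le\varepsilon M/(2n)$. Also $1\le\varepsilon M/(2n)$. Therefore
$$p_v\ge tx_v-\frac{q_v+1}{M}\ge tx_v-\frac\varepsilon n .$$
The average weight of the sets $A_i$ is $\sum_vw_vp_v$, and $w_v\le\mathrm{OPT}$ for every $v$. This proves the second claim. ∎

Together, the three lemmas give our general guarantee.

**Theorem 4.4.** *Fix $k\ge3$ and $\varepsilon>0$. Given a weighted $(k+1)$-claw free graph and a $\Lambda$-relaxation of it, one can compute in deterministic polynomial time an independent set whose weight is within a factor*
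$$\frac{k+(k-2)\Lambda}{2(k-1)}+\varepsilon$$
*of the optimum.*

*Proof.* For every $x\in K$, Algorithm 1 gives one of two outcomes. It yields either an independent set of weight at least $t\sum_vw_vx_v-\varepsilon\,\mathrm{OPT}$, or an inequality that holds for all independent sets and is violated by $x$. The ellipsoid method turns this into a polynomial-time algorithm that finds a set of weight at least $(t-\varepsilon)\mathrm{OPT}$; the details are in Appendix A. Since $t=(1-\varepsilon)/R$ and $R\le k/2$, the theorem follows by rescaling $\varepsilon$. ∎

## 5 Our Final Guarantees

It remains to find relaxations with small $\Lambda$. Given $x$ and $q$, write
$$z_v=x_vq_v,\qquad S=\sum_vx_vq_v^2,\qquad P=\sum_vz_v^2,\qquad Q=2\sum_{uv\in E}z_uz_v .$$
Condition (2) then reads $P+Q\le\Lambda S$.

**Lemma 5.1.** *If $G$ has maximum degree at most $\Delta$, then*
$$K=\{x\ge0:\ kx_v+x(N(v))\le k\text{ for all }v\in V\}$$
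*is a $\Lambda$-relaxation with $\Lambda=\frac{k(\Delta+1)}{\Delta+k}$.*

*Proof.* Independent sets satisfy the constraints because $G$ is $(k+1)$-claw free. The constraints imply $x_v\le1$ and $x(N[v])\le k$.

We bound $Q$ in two ways. From $2z_uz_v\le z_u^2+z_v^2$ we get $Q\le\Delta P$. From $2q_uq_v\le q_u^2+q_v^2$ we get
$$Q\le\sum_vx_vq_v^2\,x(N(v))\le k\sum_vx_vq_v^2(1-x_v)=k(S-P).$$
Combine the two bounds with coefficients $\frac{k-1}{\Delta+k}$ and $\frac{\Delta+1}{\Delta+k}$. This gives $Q\le\Lambda S-P$. ∎

For set packing, one bounded side is enough, although the conflict graph may then have unbounded degree.

**Lemma 5.2.** *Consider an instance of $k$-set packing, and let $D\ge k-1$. Suppose that $U$ meets every input set exactly once, and that each element of $U$ lies in at most $D$ sets. Then*
$$K=\Bigl\{x\ge0:\ \sum_{v\ni e}x_v\le1\text{ for every element }e\Bigr\}$$
*is a $\Lambda$-relaxation of the conflict graph with $\Lambda=k-\frac{k-1}{D}$.*

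*Proof.* Pad each set to size exactly $k$ with new private elements outside $U$. This changes neither $K$ nor the conflict graph. Clearly $K$ contains all packings, and every $x\in K$ satisfies $x_v\le1$ and $x(N[v])\le k$.

Let $F_e=\sum_{v\ni e}z_v$. The sum $\sum_eF_e^2$ counts each term $z_v^2$ exactly $k$ times, and each ordered pair of distinct intersecting sets at least once. Hence
$$P+Q\le\sum_eF_e^2-(k-1)P .$$
By Cauchy–Schwarz and the constraint at $e$, every element satisfies $F_e^2\le\sum_{v\ni e}x_vq_v^2$. For $e\in U$, Cauchy–Schwarz also gives $F_e^2\le D\sum_{v\ni e}z_v^2$.

Let $\theta=(k-1)/D\le1$. For $e\in U$, combine these two bounds with coefficients $1-\theta$ and $\theta$. For all other elements use the first bound. Each set has exactly one element in $U$, so
$$\sum_eF_e^2\le(k-\theta)S+\theta DP=\Lambda S+(k-1)P .\qquad∎$$

*Proof of Theorem 1.1.* For (a), substitute Lemma 5.1 into Theorem 4.4. We have
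$$\frac{1}{2(k-1)}\Bigl(k+\frac{k(k-2)(\Delta+1)}{\Delta+k}\Bigr)=\frac{k(\Delta+2)}{2(\Delta+k)} .$$

For (b), if every element lies in at most $D$ sets, then the conflict graph has maximum degree at most $k(D-1)$. Part (a) then gives the factor $\frac k2-\frac{k-2}{2D}+\varepsilon$. Under the hypothesis on $U$, Lemma 5.2 and Theorem 4.4 give the same factor.

For (c), a graph of maximum degree at most $\Delta$ is $(\Delta+1)$-claw free. Taking $k=\Delta$ in (a) gives the factor $\alpha=\frac{\Delta+2}{4}+\varepsilon$ for independent set.

For vertex cover we use the standard reduction [16]. By the theorem of Nemhauser and Trotter [18], it suffices to approximate the problem on an induced subgraph in which every vertex cover has at least half of the total weight. In this subgraph, let $\gamma$ be the minimum weight of a vertex cover and $\iota$ the maximum weight of an independent set, so that $\iota\le\gamma$. The complement of an independent set of weight at least $\iota/\alpha$ is a vertex cover of weight at most
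$$\gamma+\iota-\iota/\alpha\le(2-1/\alpha)\gamma\le\Bigl(2-\frac{4}{\Delta+2}+\varepsilon\Bigr)\gamma .\qquad∎$$

## 6 Conclusion and Future Directions

We have shown that local search on squared deficits achieves the factor $(3+\Lambda)/4+\varepsilon$ for weighted 3-set packing, where $\Lambda$ bounds a quadratic form of the fractional solution. The unit-weight factor $4/3$ corresponds to $\Lambda=7/3$, which holds when elements occur at most three times. The same method improves the classical bounds for weighted independent set and vertex cover in graphs of small degree.

The unrestricted problem remains open. When $x$ is spread over many sets at each element, (2) can require $\Lambda$ close to $3$. However, our rounding uses (2) only at the points on which it is run. An extreme point of the standard relaxation for $k=3$ has on average at most three sets of its support per element, which is the threshold in Theorem 1.1(b). The inequalities of Lemma 4.1 may destroy this sparsity. Finding sparse points that satisfy them is a possible route to $4/3$ in general.

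## A Appendix: Bounding the Number of Calls to Algorithm 1

We use the following result [11, Theorem 6.4.1]. Suppose that a polyhedron is defined by inequalities of known bounded encoding length and is given by a separation oracle. Then one can find a point in it, or conclude that it is empty, in oracle-polynomial time.

Let $\mathcal C$ be the family of all inequalities $\sum_v\ell_vx_v\le B$ that arise from runs of Algorithm 1 on points of $K$. Each is determined by two vectors $q,m\in\{0,\dots,M\}^V$. Hence $\mathcal C$ is finite and its members have polynomial encoding length. For an integer $W$, let
$$K_W=\Bigl\{x\in K:\ \sum_vw_vx_v\ge W,\ \ x\text{ satisfies all inequalities in }\mathcal C\Bigr\}.$$
By Lemma 4.1, $K_W$ is non-empty whenever $W\le\mathrm{OPT}$.

Run the method on $K_W$, and treat each query $x$ as follows.

1. If $x$ violates an inequality of $K$ or the inequality $\sum_vw_vx_v\ge W$, return that inequality.
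2. Otherwise run Algorithm 1 on $x$. If $S>Z$, return the violated inequality from Lemma 4.2.
3. If $S\le Z$, stop and declare *success*. By Lemma 4.3, we have a set of weight at least $tW-\varepsilon\,\mathrm{OPT}$.

Until we stop, our answers are those of a correct separation oracle for $K_W$. If the method outputs a point of $K_W$, we treat that point as one more query. It violates none of the inequalities, so it leads to success. Thus the run takes polynomial time, and it succeeds for every $W\le\mathrm{OPT}$.

Finally, use binary search on $\{0,\dots,w(V)+1\}$. Keep a lower end at which the run succeeds, and an upper end at which it fails or which equals $w(V)+1$. The upper end always exceeds $\mathrm{OPT}$. When the two ends are consecutive, the lower end is therefore at least $\mathrm{OPT}$, and its run provides an independent set of weight at least $(t-\varepsilon)\mathrm{OPT}$.
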